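\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\struct}{\mathfrak{S}}
\newcommand{\SF}{\mathfrak{C}}
\newcommand{\WF}{\mathfrak{J}}
\newcommand{\Tra}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\turn}[1]{{\triangleright_{#1}}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\qyes}{q_{\mathrm{yes}}}
\newcommand{\qno}{q_{\mathrm{no}}}

\title{Fair Termination for Parameterized Probabilistic Systems:
A Short Proof by Finite Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study almost-sure termination of parameterized probabilistic systems
that are presented by finite automata. Leng\'al, Lin, Majumdar, and
R\"ummer proved that termination under finitary fair schedulers reduces
effectively to termination under all schedulers, within the same class of
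presentations. We give a short proof of their theorem. Whenever fair
termination fails, the failure has a finite witness, consisting of a path
and two closed sets. A regular system without fairness can check such a
witness and loop if it is valid. The proof needs no simulation of one
Markov decision process by another and no automata for counters. It also
removes the assumption, used in the original proof, that all processes are
always enabled.
\end{abstract}

\section{Introduction}

A randomized distributed protocol is usually meant to work for any number
of processes. Each instance is a finite Markov decision process (MDP), in
which an adversarial scheduler selects a process and the process then makes
a random move. \emph{Regular model checking} treats all instances together
by writing configurations as words and transitions as finite transducers.
In this setting, Lin and R\"ummer~\cite{LR16} gave a method for proving
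\emph{almost-sure termination}: under every scheduler, a final
configuration is reached with probability~1.

Many protocols terminate only if the scheduler is fair. Some, such as an
asynchronous version of Herman's protocol~\cite{Her90}, are not even helped
by ordinary fairness, but do terminate under Alur and Henzinger's
\emph{finitary fairness}~\cite{AH98}, which requires some finite bound on
all waiting times. Leng\'al, Lin, Majumdar, and R\"ummer made this
observation and proved that finitary fairness can be eliminated without
leaving regular model checking~\cite[Theorem~1]{LLMR17}.

Their proof adds alarm counters to the system and shows that the resulting
MDP is weakly finite. It then translates schedulers in both directions,
repairing an unfair scheduler by switching to round robin, and compares the
induced Markov chains. Finally, it implements the counters by a two-stage
automaton construction. The repair step relies on every process being
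always enabled.

\emph{How much of this does the theorem need?} The new system has to agree
with the old one on a single yes-or-no question. It need not imitate the
old system, provided that it can recognize a counterexample. So it is
enough to show that counterexamples are finite and checkable.

\smallskip\noindent
\textbf{Contributions.}
We give a self-contained proof of the theorem of~\cite{LLMR17}, for both
justice and compassion, and with no assumption on enabledness or
realizability. It has two steps.
\begin{enumerate}
\item Termination under finitary fairness fails exactly when there is a
finite witness (Lemma~\ref{lm:witness}).
\item A witness checker is itself a regular system, which runs forever only
on valid witnesses (Lemma~\ref{lm:checker}).
\end{enumerate}
The whole proof is in Sections~\ref{sec:witness} and~\ref{sec:checker}. The
system it produces is not intended as input to a verification tool, and for
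that purpose the counter encoding of~\cite{LLMR17} remains preferable. As a
supplement, Section~\ref{sec:counters} deduces from Lemma~\ref{lm:witness}
that a counter encoding also gives a correct reduction when processes are
always enabled.

\smallskip\noindent
\textbf{Related work.}
The theorem and the model are due to Leng\'al et al.~\cite{LLMR17}.
Measuring fairness by counters goes back to explicit schedulers~\cite{OA88}
and, in the finitary case, to~\cite{AH98}. Majumdar and
Sathiyanarayana~\cite[Appendix~D.2]{MS23} also use the transformation
of~\cite{AH98} for probabilistic programs.

The work closest to ours in method is that of Esparza and
Krasotin~\cite{EK25}. They prove that almost-sure reachability is
$\Pi^0_1$-complete for length-preserving regular Markov chains
\cite[Proposition~4.1]{EK25}, using finite certificates and the well-known
simulation of Turing machines by transducers. A system that keeps running
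on valid certificates appears in their treatment of sure reachability, and
we claim no novelty for this device. Earlier results on degrees of
undecidability for regular systems are due to To and Libkin~\cite{TL09}.

That almost-sure fair termination of a finite system depends only on its
graph goes back to Hart, Sharir, and Pnueli~\cite{HSP83}. Our one
probabilistic step is the standard argument for end
components~\cite{CY95,dA97}, which we spell out. Sure constraints combined
with probabilistic objectives are studied for finite MDPs in~\cite{BGR20}.
What we add is the form of the witness for finitary fairness, and the
observation that it suffices for the theorem.

\section{Preliminaries}

\noindent
\textbf{Words}:
For words $v,w$ of the same length $n$, let
$v\otimes w=(v_1,w_1)\cdots(v_n,w_n)$, and similarly for three words. In
regular expressions, $+$ and $\sum$ denote union.

\smallskip\noindent
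\textbf{Arenas}:
An \emph{arena} $\langle S=V_1\cup V_2;\to_1,\to_2\rangle$ has disjoint
sets $V_1,V_2$ of configurations and transition relations
${\to_1}\subseteq V_1\times V_2$ and ${\to_2}\subseteq V_2\times V_1$. We
write $\to$ for their union. A \emph{dead end} is a configuration with no
successor. Given a starting configuration $s_0$, a \emph{history} is a
finite path from $s_0$, and a \emph{run} is a maximal path from $s_0$.

\smallskip\noindent
\textbf{Convention}:
As in~\cite{LLMR17}, the set $I_0$ of initial configurations and the set
$F$ of final configurations are subsets of $V_1$, and every dead end is
final. The systems we construct also obey this convention.

\section{Probabilistic Concurrent Programs and Fairness}

This section recalls the abstract model of~\cite{LLMR17}.

\subsection{MDPs and Fair MDPs}

An \emph{MDP} is an arena in which each $s\in V_2$ carries a probability
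distribution on its successors, positive on each of them. A
\emph{scheduler} $\sigma$ selects a successor after each history that ends
in $V_1$ and not in a dead end. A \emph{$\sigma$-history} is a history that
follows these selections. The scheduler induces the usual probability
measure on runs, under which every $\sigma$-history has positive
probability. We write $\Prob_\struct(I_0\models\Diamond F)=1$ if $F$ is
reached with probability~1 from every $s_0\in I_0$ under every scheduler.

A \emph{fair MDP} (FMDP) also has countably many requirements $(A_i,B_i)$,
each with a \emph{premise} $A_i\subseteq S$ and a \emph{consequence}
$B_i\subseteq S$. They are divided into a set $\WF$ of \emph{justice}
requirements, read as $\Diamond\Box A_i\Rightarrow\Box\Diamond B_i$, and a
set $\SF$ of \emph{compassion} requirements, read as
$\Box\Diamond A_i\Rightarrow\Box\Diamond B_i$. They are \emph{realizable}
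if some scheduler satisfies all of them almost surely.

\subsection{Finitary Fairness}

Finitary fairness bounds the number of times that a premise may hold while
its consequence is withheld. For justice, only consecutive occurrences of
the premise count. To treat both kinds together, define the \emph{reset
sets}
\[
R_i=\begin{cases}
B_i\cup(S\setminus A_i) & \text{for a justice requirement,}\\
B_i & \text{for a compassion requirement.}
\end{cases}
\]
A scheduler $\sigma$ is \emph{$k$-fair} from $s_0$ if, for every $i$, each
segment of a $\sigma$-history that avoids $R_i$ has fewer than $k$
positions in $A_i$.\footnote{This is the definition as explained in words
in~\cite[Section~3.3]{LLMR17}. Counting transitions instead of positions
shifts $k$ by one and leaves finitary fairness unchanged.} It is
\emph{fin-fair} from $s_0$ if it is $k$-fair for some $k$.

We say that termination \emph{fails from $s_0$} if some scheduler that is
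fin-fair from $s_0$ avoids $F$ with positive probability. For an FMDP,
$\Prob_\struct(I_0\models\Diamond F)=1$ means that termination fails from
no $s_0\in I_0$.

\section{Regular Model Checking}

A length-preserving relation on words is \emph{regular} if the words
$v\otimes w$ of its pairs $(v,w)$ form a regular language. An MDP is
\emph{regular} if $V_1,V_2$ are regular languages over a finite alphabet
$\Sigma$ and $\to_1,\to_2$ are regular relations. It is represented by
automata for these languages and relations. The probability values are not
part of the representation, and our arguments hold for any choice of them.
Since transitions preserve length, a regular MDP is \emph{weakly finite}:
each configuration reaches only finitely many others.

\section{Eliminating Fairness Requirements}

We now state the theorem and prove it.

\subsection{Regular Fairness and the Main Theorem}

An FMDP is \emph{regular} if its MDP is regular and its requirements are
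given by a letter-to-letter transducer $\Tra$ with output alphabet
$\{0,1\}^3$. The $i$-th letter of $\Tra(s)$ tells whether $s\in A_i$,
whether $s\in B_i$, and which kind of requirement $(A_i,B_i)$ is. The kind
depends only on $i$. Words shorter than $i$ belong to neither $A_i$ nor
$B_i$, so only the first $n$ requirements constrain runs on words of
length~$n$.

\begin{theorem}\label{th:main}
Given a regular FMDP $\struct$ and regular sets $I_0,F\subseteq V_1$, one
can compute a regular MDP
$\struct'=\langle V_1'\cup V_2';\leadsto_1,\leadsto_2\rangle$ and regular
sets $I_0',F'\subseteq V_1'$ such that
\[
\Prob_{\struct'}(I_0'\models\Diamond F')=1
\quad\text{iff}\quad
\Prob_{\struct}(I_0\models\Diamond F)=1 .
\]
\end{theorem}

The left side ranges over all schedulers, and the right side over fin-fair
ones. This is Theorem~1 of~\cite{LLMR17}, without its hypothesis that $\SF$
and $\WF$ are realizable.

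\subsection{Finite Witnesses}\label{sec:witness}

Fix $s_0\in I_0$ and let $n=|s_0|$. The \emph{counter graph} has the nodes
$(s,c)$ with $s\in S\cap\Sigma^n$ and $c\in\N^n$, and its \emph{root} is
$(s_0,0)$. There is an edge from $(s,c)$ to $(s',c')$ when $s\to s'$ and,
for each $i\le n$,
\[
c_i'=\begin{cases}
0 & \text{if } s\in R_i,\\
c_i+1 & \text{if } s\in A_i\setminus R_i,\\
c_i & \text{otherwise.}
\end{cases}
\]
We call $(s,c)$ a $V_j$-node if $s\in V_j$, and final if $s\in F$. Each
history lifts to a unique path from the root, and we identify the two.
Along this path, $c_i$ counts the positions in $A_i$ that have been passed
since the last position in $R_i$. So a scheduler is fin-fair iff the
counters are bounded on its histories. As $\Sigma^n$ is finite,
\begin{equation}\label{eq:finite}
\sigma\text{ is fin-fair}\quad\text{iff}\quad
\text{the set of nodes visited by $\sigma$-histories is finite.}
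\end{equation}

A set $Z$ of nodes is \emph{closed} if it contains all successors of each
of its $V_2$-nodes, and at least one successor of each of its $V_1$-nodes
that is not a dead end. Thus a scheduler can keep a run inside a closed set
whatever the random outcomes are.

A \emph{witness} for $s_0$ is a triple $(X,Y,\pi)$ such that
\begin{itemize}
\item $X\supseteq Y$ are finite closed sets,
\item $\pi$ is a finite path inside $X$ from the root to a node of $Y$, and
\item neither $\pi$ nor $Y$ contains a final node.
\end{itemize}
The pair $(Y,\pi)$ shows how to avoid $F$, and $X$ shows how to remain fair
if a random move leaves $\pi$.

\begin{lemma}\label{lm:witness}
Termination fails from $s_0$ iff there is a witness for $s_0$.
\end{lemma}

\begin{proof}
Given a witness, let the scheduler follow $\pi$ for as long as the random
moves allow. If $\pi$ is completed, it stays in $Y$ from then on. If a
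random move deviates from $\pi$, it stays in $X$ from then on. All its
histories lie in $X$, so it is fin-fair by~\eqref{eq:finite}. The path
$\pi$ is completed with positive probability, and in that case $F$ is never
visited.

Conversely, let $\sigma$ be fin-fair and avoid $F$ with positive
probability. Let $X$ be the set of nodes visited by $\sigma$-histories. It
is closed by construction and finite by~\eqref{eq:finite}.

An edge leaving a $V_2$-node $x$ is taken with the same probability $p>0$
at every visit to $x$, whatever the past. So the probability that, after a
given time $t$, the run visits $x$ at least $m$ times and never takes this
edge is at most $(1-p)^m$. Let $m\to\infty$ and take the union over the
countably many edges and times. It follows that almost every run has this
property: if it visits a $V_2$-node infinitely often, then it visits each
successor of that node infinitely often.

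Hence some run that follows $\sigma$ has this property and avoids $F$. It
is infinite, because dead ends are final. Let $Y\subseteq X$ be the set of
nodes that it visits infinitely often. Since $X$ is finite, the run
eventually stays in $Y$, so every node of $Y$ has a successor in $Y$. By
the property above, every $V_2$-node of $Y$ has all its successors in $Y$.
Thus $Y$ is closed, and any prefix $\pi$ of the run that ends in $Y$
completes the witness. \qed
\end{proof}

\subsection{Checking Witnesses in Regular Model Checking}
\label{sec:checker}

It is decidable whether a finite triple $(X,Y,\pi)$ is a witness for $s_0$.
Indeed, the given automata decide membership in $V_1$, $V_2$, $F$, $A_i$,
and $R_i$, and the successors of a node are found by trying all words of
length $n$. Fix a binary encoding of finite triples. From the automata we
can therefore compute a deterministic one-tape Turing machine $M$ that
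halts on every input $s_0\#w$ with $s_0\in I_0$ and $w\in\{0,1\}^*$. It
halts in state $\qyes$ if $w$ encodes a witness for $s_0$, and in state
$\qno$ otherwise.

As usual, $M$ starts in state $q_0$ on the first cell, never moves to the
left of that cell, and has no instructions for its two halting states. Let
$\Omega$ be the disjoint union of its states and its tape symbols, the
latter including the blank $\blank$. We write a configuration of $M$ as the
tape contents, with the state inserted before the scanned cell. An
instruction that reads $a$ in state $q$, writes $b$, and enters state $q'$
gives the length-preserving rewriting rules
\[
qa\mapsto bq'\quad\text{(right move)},\qquad
dqa\mapsto q'db\quad\text{(left move; $d$ any tape symbol)}.
\]
We add one more rule, $\qyes\mapsto\qyes$.

Take two new letters $\turn1,\turn2$ to record whose turn it is, and put
$V_j'=\turn{j}\,\Omega^*$. With $E=\sum_{a\in\Omega}(a,a)$, define
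\begin{align*}
{\leadsto_1}&=(\turn1,\turn2)\,E^*
   \Big(\sum_{u\mapsto v}u\otimes v\Big)E^*, &
I_0'&=\turn1\,q_0\,I_0\,\#\,\{0,1\}^*\,\blank^*,\\
{\leadsto_2}&=(\turn2,\turn1)\,E^*, &
F'&=V_1'\setminus\bigcup_{u\mapsto v}\turn1\,\Omega^*\,u\,\Omega^* .
\end{align*}
All of these are effectively regular. Each word of $V_2'$ has exactly one
successor, which gets probability~1, and $F'$ is the set of dead ends. This
defines $\struct'$.

\begin{lemma}\label{lm:checker}
$\Prob_{\struct'}(I_0'\models\Diamond F')=1$ iff no $s_0\in I_0$ has a
witness.
\end{lemma}

\begin{proof}
As $M$ is deterministic, there is exactly one run from an initial word
$\turn1\,q_0\,s_0\#w\,\blank^m$. Every two steps of this run perform one
step of $M$ on $s_0\#w$, until $M$ halts or its head passes the right end
of the word. One of these must happen, since $M$ halts on this input. If
the state is then $\qyes$, the run loops forever outside $F'$. Otherwise no
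rule applies, and the run ends in $F'$.

So the run avoids $F'$ only if $w$ encodes a witness for $s_0$. Conversely,
if $w$ encodes a witness for $s_0$ and $m$ is at least the running time of
$M$ on $s_0\#w$, then the run reaches $\qyes$ and avoids $F'$. \qed
\end{proof}

By Lemmas~\ref{lm:witness} and~\ref{lm:checker}, each side of the
equivalence in Theorem~\ref{th:main} says that no $s_0\in I_0$ has a
witness. The theorem is proved.

\section{The Counter Encoding Revisited}\label{sec:counters}

This section is not needed for Theorem~\ref{th:main}. It shows that
Lemma~\ref{lm:witness} also justifies the encoding used in practice, under
the standing assumption of~\cite{LLMR17} that processes are always enabled:
\begin{description}
\item[(E)] For all $s\in V_1$ and $i\le|s|$, some successor of $s$ lies in
$B_i$.
\end{description}

The following MDP $\struct''$ is a minor variant of the one constructed
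in~\cite{LLMR17}. Its configurations are the triples $(s,c,k)$, where
$s\in S$ and $c,k\in\N^{|s|}$ satisfy $c_i\le k_i$ and $k_i\ge1$ for all
$i$. The capacities $k$ never change. The pair $(s,c)$ moves as in the
counter graph, with the probabilities of $\struct$, except that a
\emph{full} counter ($c_i=k_i$) stays full. The set $I_0''$ consists of the
triples with $s\in I_0$ and $c=0$. The set $F''$ consists of those with
$s\in V_1$ in which $s\in F$ or some counter is full.

To make $\struct''$ regular, write the block
$\circ^{c_i}\bullet^{k_i-c_i}$ after the $i$-th letter of $s$. The sets of
configurations are then regular. A counter that is not full is reset,
incremented, or kept by, respectively,
\[
(\circ,\bullet)^*(\bullet,\bullet)^+,\qquad
(\circ,\circ)^*(\bullet,\circ)(\bullet,\bullet)^*,\qquad
(\circ,\circ)^*(\bullet,\bullet)^+ .
\]
Each output letter $\gamma$ of $\Tra$ selects one of these three languages,
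say $L_\gamma$. The transition relations of $\struct''$ are the images of
the regular languages $\{s\otimes s'\otimes\Tra(s):s\to_j s'\}$ under the
regular substitution
$(a,b,\gamma)\mapsto(a,b)\,(L_\gamma+(\circ,\circ)^+)$.

\begin{proposition}\label{prop:counters}
Under \textup{(E)}, $\Prob_{\struct''}(I_0''\models\Diamond F'')=1$ iff
$\Prob_{\struct}(I_0\models\Diamond F)=1$.
\end{proposition}

\begin{proof}
Call $(Y,\pi)$ an \emph{escape} if $Y$ is finite and closed, $\pi$ is a
path from the root to $Y$, and neither contains a final node.

Termination of $\struct$ fails from $s_0$ iff there is an escape. One
direction follows from Lemma~\ref{lm:witness}. For the other, follow $\pi$
and then stay in $Y$. After a random deviation from $\pi$, use (E) to visit
$B_1,\dots,B_n$ cyclically. Each cycle takes $2n$ steps and resets every
counter, so this scheduler is fin-fair. It avoids $F$ whenever $\pi$ is
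completed.

Now view $\struct''$ as an FMDP whose premises are all empty, so that every
scheduler is fin-fair. The reachable part of its counter graph is a copy of
the reachable part of $\struct''$. This part is finite and closed, and can
serve as $X$. By Lemma~\ref{lm:witness}, termination of $\struct''$ fails
from $(s_0,0,k)$ iff this part contains an escape.

An escape of $\struct''$ contains no full counter. Indeed, its $V_1$-nodes
are not final, and each of its $V_2$-nodes has a successor in the escape,
which would inherit a full counter. Deleting $k$ therefore gives an escape
of $\struct$. Conversely, an escape of $\struct$ becomes one of $\struct''$
when the capacities exceed its finitely many counter values. \qed
\end{proof}

\begin{example}{\textbf{[The role of $X$]}}
Realizability cannot replace (E) in Proposition~\ref{prop:counters}. Take
one-letter configurations $V_1=\{s,f,g,b\}$ and $V_2=\{t,r,g',b'\}$, with
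$I_0=\{s\}$, $F=\{f\}$, and transitions
\[
s\to t\rightleftarrows f,\qquad s\to r,\qquad
r\to g\rightleftarrows g',\qquad r\to b\rightleftarrows b' .
\]
Impose the single justice requirement $(\{b,b'\},\emptyset)$. A scheduler
is fair from $s$, in the ordinary or the finitary sense, iff it moves to
$t$. So the requirement is realizable and termination holds. The path
$s\,r\,g$ and the loop at $g$ nevertheless form an escape, so $\struct''$
does not terminate almost surely. This escape extends to no witness,
because a closed set containing $(r,0)$ contains
$(b,0),(b',1),(b,2),\dots$ and is infinite. The example violates (E), so it
lies outside the setting of~\cite{LLMR17}, but Theorem~\ref{th:main} covers
it.
\end{example}

\smallskip\noindent
\emph{Future work.}
The method of~\cite{LR16} looks for a regular invariant and a regular
ranking relation, and we have no reason to expect these to exist for
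$\struct'$. It would be useful to have a reduction that works without (E)
and whose output suits such a search.

\end{document}
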